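\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\numberwithin{equation}{section}

\newcommand{\X}{\mathcal{X}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Ent}{\operatorname{H}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Dimension free concentration and a greedy coupling]{From dimension free concentration to Talagrand's inequality by a greedy coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of Gozlan's theorem that dimension free Gaussian concentration is equivalent to Talagrand's $\T_2$ inequality. The constant is sharp, the space is any separable metric space, and no moment is assumed. The required coupling is built in finitely many steps, by always sending mass to the nearest place that is not yet full. The proof uses neither Large Deviations nor Kantorovich duality, and not even the law of large numbers.
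\end{abstract}

\maketitle

\section{Introduction}

A probability measure $\mu$ on $\R^d$ has \emph{dimension free Gaussian concentration} with constant $a>0$ when one can find $b,r_o\geq 0$ such that
\begin{equation}\label{conc}
\mu^n(A+rB_2)\geq 1-be^{-a(r-r_o)^2}
\end{equation}
whenever $n\geq1$, $r\geq r_o$ and $A\subset(\R^d)^n$ is a Borel set with $\mu^n(A)\geq 1/2$. Here $B_2$ is the Euclidean unit ball. The model case is the standard Gaussian measure, for which $a=1/2$. We refer to \cite{Led01,GL10} for other examples and for the functional inequalities that lead to such bounds.

One of these inequalities compares two measures of the discrepancy between probability measures $\nu$ and $\mu$, the quadratic transportation cost and the relative entropy:
\[
\Tc_2(\nu,\mu)=\inf_\pi\int|x-y|^2\,d\pi(x,y),
\qquad
\Ent(\nu\,|\,\mu)=\int\log\frac{d\nu}{d\mu}\,d\nu .
\]
The infimum is over all couplings $\pi$ of $\nu$ and $\mu$, and the entropy is $+\infty$ unless $\nu\ll\mu$. Talagrand's inequality $\T_2(C)$ asks that
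\[
\Tc_2(\nu,\mu)\leq C\Ent(\nu\,|\,\mu)\qquad\text{for every probability measure }\nu .
\]
It has been known since the work of Marton \cite{Mar86} and Talagrand \cite{Tal96} that this inequality implies \eqref{conc}. Gozlan \cite{Goz09} discovered that the converse holds too.

\begin{thm}[Gozlan]\label{main}
For a probability measure $\mu$ on $\R^d$ and $a>0$, the following are equivalent:
\begin{enumerate}
\item $\mu$ has dimension free Gaussian concentration with constant $a$;
\item $\mu$ satisfies $\T_2(1/a)$.
\end{enumerate}
\end{thm}

The difficulty in deducing (2) from (1) is that the hypothesis is about sets, while the conclusion asserts that a good coupling exists. Earlier proofs bridge this gap in one of two ways. The original one \cite{Goz09}, also presented in \cite{GL10,RS13}, combines the convergence of empirical measures in Wasserstein distance with the lower bound in Sanov's theorem. The second, due to Gozlan, Roberto and Samson \cite{GRS11} (see also \cite[Section 5]{GRST17}), translates concentration into an inequality for infimum convolutions and returns to couplings through Kantorovich duality.

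In this paper the coupling is simply written down. To transport $P$ onto $Q$, pour $P$ in gradually, each point sending its mass to the nearest place where $Q$ still has room. When a mass $t$ remains to be poured, the places with room form a set of $Q$-measure at least $t$. Concentration says that such a set is never far away. For $P=\nu^n$ and $Q=\mu^n$, this gives a coupling of cost at most $n\Ent(\nu\,|\,\mu)/a+o(n)$, and it only remains to divide by $n$.

The new step is the bound on the cost of this greedy coupling (Lemma \ref{greedy}). The rule itself is a form of the simultaneous eating algorithm of Bogomolnaia and Moulin \cite{BM01}, and the device of removing error terms by passing to products is already used in \cite{GRS11,GRST17}. For the classical implication from (2) to (1) we follow Bobkov and G\"otze \cite{BG99} and Maurey \cite{Mau91}. Both implications are proved in full, using only basic integration theory.

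Section 2 contains the greedy coupling. Section 3 proves Theorem \ref{main} on separable metric spaces. Section 4 treats other exponents, and Section 5 compares the argument with earlier work.

\section{A preliminary bound on transportation costs}

Let $(E,d)$ be a separable metric space with its Borel $\sigma$-field. The cost $\Tc_2$ is defined as above, with $d(x,y)$ in place of $|x-y|$. We write $d(x,A)=\inf_{y\in A}d(x,y)$, we denote by $Q|_B$ the restriction of a measure $Q$ to $B$, and we put $Q(\,\cdot\,|\,B)=Q|_B/Q(B)$.

\begin{lem}\label{greedy}
Let $P$ and $Q$ be probability measures on $E$ with finite second moments, and let $\varphi:(0,1]\to[0,\infty)$ be non-increasing. Suppose that
\[
\|d(\,\cdot\,,A)\|_{L^2(P)}\leq\varphi(Q(A))
\]
for every Borel set $A$ with $Q(A)>0$. Then
\[
\Tc_2(P,Q)\leq\int_0^1\varphi(t)^2\,dt .
\]
\end{lem}

\begin{proof}
Fix $\ep>0$ and partition $E$ into Borel cells $B_1,B_2,\ldots$ of diameter at most $\ep$. Put $B_0=\bigcup_{j>k}B_j$, with $k$ so large that the measure $\pi=P\otimes Q|_{B_0}$ has cost $\int d^2\,d\pi\leq\ep$. This is possible by dominated convergence.

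We complete $\pi$ to a coupling by filling $B_1,\ldots,B_k$. Each of these cells has a remaining capacity $c_j$, initially $Q(B_j)$, and is called \emph{free} while $c_j>0$. As long as $t=c_1+\cdots+c_k$ is positive, perform the following step.

Let $A$ be the union of the free cells, so that $Q(A)\geq t$. Let $V_j$ be the set of points of $E$ whose nearest free cell is $B_j$, ties going to the smallest index. These sets form a Borel partition of $E$. Add to $\pi$ the measure
\[
s\sum_{B_j\text{ free}}P|_{V_j}\otimes Q(\,\cdot\,|\,B_j)
\]
and subtract $sP(V_j)$ from $c_j$, where $s>0$ is the largest number that leaves all capacities non-negative.

This step fills at least one more cell and lowers $t$ to $t-s$. Since $d(x,y)\leq d(x,A)+\ep$ on $V_j\times B_j$, its cost is at most
\[
s\,\|d(\,\cdot\,,A)+\ep\|_{L^2(P)}^2\leq s\,(\varphi(t)+\ep)^2\leq\int_{t-s}^t(\varphi(u)+\ep)^2\,du .
\]

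After at most $k$ steps every cell is full, so the second marginal of $\pi$ is $Q$. The first marginal is a multiple of $P$ at every stage, so it is now $P$. The intervals $(t-s,t]$ are disjoint, and adding up the costs gives
\[
\Tc_2(P,Q)\leq\ep+\int_0^1(\varphi(u)+\ep)^2\,du .
\]
Let $\ep\to0$.
\end{proof}

\section{The Gaussian case}

\subsection{Statement on a metric space}

Say that a probability measure $Q$ on $(E,d)$ satisfies $\mathbf{C}(a,b,r_o)$ if
\begin{equation}\label{C}
Q(A^r)\geq1-be^{-a(r-r_o)^2}
\end{equation}
for all $r\geq r_o$ and all Borel sets $A$ with $Q(A)\geq1/2$, where
\[
A^r=\{x\in E: d(x,y)\leq r\text{ for some }y\in A\}.
\]
If $A^r$ is not Borel, $Q(A^r)$ may be read as either inner or outer measure. The proofs below work for both.

Let $(\X,\rho)$ be a separable metric space, and give $\X^n$ the metric
\[
\rho_n(x,y)=\Big(\sum_{i=1}^n\rho(x_i,y_i)^2\Big)^{1/2}.
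\]
Theorem \ref{main} is the case $\X=\R^d$ of the next statement, which also contains the version for Polish spaces given in \cite{Goz09}.

\begin{thm}\label{abstract}
For a probability measure $\mu$ on $\X$ and $a>0$, the following are equivalent:
\begin{enumerate}
\item for some $b,r_o\geq0$, all the measures $\mu^n$ satisfy $\mathbf{C}(a,b,r_o)$;
\item $\mu$ satisfies $\T_2(1/a)$.
\end{enumerate}
When they hold, one can take $b=1$ and $r_o=\sqrt{(\log2)/a}$.
\end{thm}

\subsection{From concentration to transportation}

We first work on a single space. Recall the entropy inequality: if $\Ent(P\,|\,Q)<\infty$ and $g\geq0$ is measurable, then
\begin{equation}\label{entropy}
\int g\,dP\leq\Ent(P\,|\,Q)+\log\int e^g\,dQ .
\end{equation}
It follows from Jensen's inequality $\int\log(e^g/h)\,dP\leq\log\int(e^g/h)\,dP$, where $h=dP/dQ$.

\begin{prop}\label{defect}
Let $0<\lambda<a$ and $b,r_o\geq0$. There is a constant $\kappa\geq0$, depending only on these four numbers, such that if $Q$ satisfies $\mathbf{C}(a,b,r_o)$ on a separable metric space, then for every probability measure $P$ on that space,
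\[
\sqrt{\lambda\,\Tc_2(P,Q)}\leq\sqrt{\Ent(P\,|\,Q)+\kappa}+\sqrt{1+\kappa}.
\]
\end{prop}

\begin{proof}
We may assume that $H=\Ent(P\,|\,Q)$ is finite. Let $f$ be $1$-Lipschitz, with median $m$ under $Q$. Applying \eqref{C} to $\{f\leq m\}$ and $\{f\geq m\}$ gives $Q(|f-m|>r)\leq2be^{-a(r-r_o)^2}$ for $r\geq r_o$. Integrating this tail bound,
\begin{equation}\label{moment}
\int e^{\lambda(f-m)^2}\,dQ\leq e^{\lambda r_o^2}+4b\lambda\int_{r_o}^\infty re^{\lambda r^2-a(r-r_o)^2}\,dr=:e^\kappa ,
\end{equation}
which is finite because $\lambda<a$. By \eqref{entropy},
\begin{equation}\label{L2}
\lambda\,\|f-m\|_{L^2(P)}^2\leq H+\kappa .
\end{equation}
Taking for $f$ the distance to a point, we see from \eqref{moment} and \eqref{L2} that $Q$ and $P$ have finite second moments.

Now take $f=d(\,\cdot\,,A)$, where $Q(A)>0$. Since $f$ vanishes on $A$, \eqref{moment} gives $Q(A)e^{\lambda m^2}\leq e^\kappa$. Together with \eqref{L2}, this yields
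\[
\sqrt\lambda\,\|d(\,\cdot\,,A)\|_{L^2(P)}\leq\sqrt{H+\kappa}+\sqrt{\log(1/Q(A))+\kappa}.
\]
The result follows from Lemma \ref{greedy} and the triangle inequality in $L^2(0,1)$, since $\int_0^1\log(1/t)\,dt=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{abstract}, (1) implies (2)]
Let $\Ent(\nu\,|\,\mu)<\infty$ and $0<\lambda<a$. Under any coupling of $\nu^n$ and $\mu^n$, the law of each pair $(x_i,y_i)$ is a coupling of $\nu$ and $\mu$. Hence $\Tc_2(\nu^n,\mu^n)\geq n\Tc_2(\nu,\mu)$. Also $\Ent(\nu^n\,|\,\mu^n)=n\Ent(\nu\,|\,\mu)$. Proposition \ref{defect} with $P=\nu^n$ and $Q=\mu^n$ therefore gives
\[
\sqrt{\lambda\,\Tc_2(\nu,\mu)}\leq\sqrt{\Ent(\nu\,|\,\mu)+\frac\kappa n}+\sqrt{\frac{1+\kappa}{n}},
\]
with $\kappa$ independent of $n$. Let $n\to\infty$, and then $\lambda\to a$.
\end{proof}

\subsection{From transportation to concentration}

This direction is classical and is included for completeness. The argument combines the easy half of the criterion of \cite{BG99} with an induction in the manner of \cite{Mau91}.

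\begin{proof}[Proof of Theorem \ref{abstract}, (2) implies (1)]
We claim that if $F,G$ are bounded Borel functions on $\X^n$ such that $F(x)\leq G(y)+a\rho_n(x,y)^2$ for all $x,y$, then
\begin{equation}\label{FG}
\log\int e^F\,d\mu^n\leq\int G\,d\mu^n .
\end{equation}
For $n=1$, put $Z=\int e^F\,d\mu$ and $d\nu=Z^{-1}e^F\,d\mu$. Integrating the hypothesis against an arbitrary coupling of $\nu$ and $\mu$, and then using (2), we get
\[
\int F\,d\nu-\int G\,d\mu\leq a\Tc_2(\nu,\mu)\leq\Ent(\nu\,|\,\mu)=\int F\,d\nu-\log Z ,
\]
which is \eqref{FG}. For $n>1$, fix $x',y'\in\X^{n-1}$. The case $n=1$, applied in the last variable, gives
\[
\log\int e^{F(x',z)}\,d\mu(z)\leq\int G(y',z)\,d\mu(z)+a\rho_{n-1}(x',y')^2 .
\]
This is the hypothesis of the claim for two functions on $\X^{n-1}$, so \eqref{FG} follows by induction and Fubini's theorem.

Let $\mu^n(A)\geq1/2$ and $r\geq r_o=\sqrt{(\log2)/a}$. The function $f=\min(\rho_n(\,\cdot\,,A),r)$ is bounded and $1$-Lipschitz. Let $M$ be its mean. For real $s$ we have $|s|\rho_n\leq a\rho_n^2+s^2/(4a)$, so the claim applies to $F=sf-s^2/(4a)$ and $G=sf$. It gives $\int e^{s(f-M)}\,d\mu^n\leq e^{s^2/(4a)}$. By Markov's inequality with $s=\mp2au$,
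\[
\mu^n(f\leq M-u)\leq e^{-au^2}\quad\text{and}\quad\mu^n(f\geq M+u)\leq e^{-au^2}\qquad(u\geq0).
\]
Since $f=0$ on $A$, the first bound with $u=M$ gives $M\leq r_o$. The second then gives $\mu^n(f\geq r)\leq e^{-a(r-r_o)^2}$. As $\{f<r\}\subset A^r$, the proof is complete.
\end{proof}

\section{Non Gaussian concentration}

The exponent $2$ plays no special role, and the same argument recovers the corresponding result of \cite{Goz09} for higher exponents. Let $\Tc_p$ be the transportation cost associated with the $p$-th power of the distance, and now give $\X^n$ the metric $\rho_n(x,y)=(\sum_i\rho(x_i,y_i)^p)^{1/p}$.

\begin{thm}
For a probability measure $\mu$ on $\X$, $p\geq2$ and $a>0$, the following are equivalent:
\begin{enumerate}
\item for some $b,r_o\geq0$, one has $\mu^n(A^r)\geq1-be^{-a(r-r_o)^p}$ whenever $n\geq1$, $r\geq r_o$ and $\mu^n(A)\geq1/2$;
\item $a\Tc_p(\nu,\mu)\leq\Ent(\nu\,|\,\mu)$ for every probability measure $\nu$.
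\end{enumerate}
\end{thm}

\begin{proof}
Lemma \ref{greedy} and its proof hold with $p$-th powers in place of squares. Under (1), the tail integration in \eqref{moment} bounds $\int e^{\lambda|f-m|^p}\,d\mu^n$ by a constant $e^\kappa$ independent of $n$, for each $0<\lambda<a$. The rest of Section 3.2, with $L^p$ in place of $L^2$, gives
\[
\big(\lambda n\Tc_p(\nu,\mu)\big)^{1/p}\leq\big(n\Ent(\nu\,|\,\mu)+\kappa\big)^{1/p}+(1+\kappa)^{1/p},
\]
and (2) follows.

Under (2), the claim \eqref{FG} holds with $\rho_n^p$ in place of $\rho_n^2$, by the same induction. For $u\geq0$ and $s=\pm apu^{p-1}$, convexity gives $|s|\rho_n\leq a\rho_n^p+a(p-1)u^p$. Markov's inequality then bounds both tails in Section 3.3 by $e^{-au^p}$, and (1) follows with $b=1$ and $r_o=((\log2)/a)^{1/p}$.
\end{proof}

\section{Remarks}

\subsection{Comparison with the earlier proofs}

To deduce $\T_2$ from concentration, the proof in \cite{Goz09} uses four results: the triangle inequality for $W_2=\sqrt{\Tc_2}$, Varadarajan's theorem on empirical measures, the description of $W_2$-convergence by weak convergence and moments, and a Sanov lower bound. The dual approach of \cite{GRS11,GRST17} avoids empirical measures. It is short once Kantorovich's duality theorem is granted, but it leaves to that theorem the task of producing the coupling.

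Here Lemma \ref{greedy} replaces all of these results. No property of $\Tc_2$ beyond its definition is used in either direction. In particular, we never need an optimal coupling, a compactness or Hahn--Banach argument, a disintegration or a measurable selection. This is also why $\X$ need not be complete.

It was already known that Gaussian concentration implies a transportation inequality with an additive defect; see \cite{GRS11} and the discussion in \cite[Section 4]{Goz12}. What Proposition \ref{defect} contributes is a direct proof, with a leading constant arbitrarily close to $1/a$.

\subsection{Greedy transportation}

Assigning each request to the nearest free server is a classical rule in online matching \cite{KP93}. The fractional version, in which all agents consume their preferred available good at the same speed, is the algorithm of \cite{BM01}. In Lemma \ref{greedy} the agents are distributed according to $P$ and the goods are the cells. A different greedy rule, which matches the closest pairs first, is studied in \cite{HHP06,OS25}. We have not found the bound of Lemma \ref{greedy}, or its application to transportation inequalities, in the literature.

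The greedy coupling is usually not optimal. It still gives the sharp constant because the bound on its cost has two parts of different sizes. In the last estimate of the proof of Proposition \ref{defect}, the entropy contributes a distance of order $\sqrt n$. The shrinking of the free set contributes a distance whose mean square, over the whole construction, is bounded independently of $n$.

\end{document}
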